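\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dom}{dom}
\numberwithin{equation}{section}

\begin{document}
\title[Comparison and almost unperforation]{Dynamical comparison and almost unperforation beyond minimal ample groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

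\begin{abstract}
We prove that an arbitrary ample groupoid has dynamical comparison if and only if its type semigroup is almost unperforated. This answers a question of Ara, B\"onicke, Bosa and Li, who treated the second countable minimal case. The equivalence holds more generally for \'etale groupoids covered by bisections with closed graph, and hence for all actions of discrete groups on locally compact Hausdorff spaces. For ample groupoids it is even enough to test comparison on compact null sets. Finally, we show that the equivalence fails for general \'etale groupoids, by means of a finite equivalence relation on two copies of a lens space.
\end{abstract}
\maketitle

\section*{Introduction}

The type semigroup of a groupoid records which finite families of subsets of the unit space can be cut up and moved into one another. Its almost unperforation is the hypothesis behind several dichotomy theorems for groupoid $\mathrm C^*$-algebras \cite{BL,RS,KMP}. Dynamical comparison \cite{Kerr} looks more modest, since it deals with single subsets rather than families. It asks that one set can be moved into another whenever the invariant measures say that it is smaller. Comparison has recently been established under various amenability assumptions \cite{GL,ET,LMW}, and it can fail for minimal Cantor actions \cite{BP}.

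Ara, B\"onicke, Bosa and Li showed that the two conditions agree for second countable minimal ample groupoids \cite[Theorem~A]{ABBL}. The missing step in general is to pass from dynamical comparison to \emph{stable} dynamical comparison, that is, to comparison for families. They asked whether this is possible for every ample groupoid \cite[Question~2.6]{ABBL}, and confirmed it also for second countable ones without non-trivial invariant measures \cite[Proposition~2.13]{ABBL}. For possibly non-minimal actions on compact zero-dimensional spaces, Melleray \cite[Proposition~2.15]{Mel} carried out the corresponding step for a different version of comparison, which sees only invariant probability measures. In higher dimensions, Ma \cite{Ma} introduced a type semigroup built from open sets. He identified its almost unperforation with stable comparison, and identified comparison with the same condition restricted to single open sets \cite[Theorems~A and~B]{Ma}. Kwa\'sniewski, Meyer and Prasad \cite{KMP} developed this semigroup, which we denote by $W(G)$, for general \'etale groupoids, again relating its almost unperforation to stable comparison.

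Our main result closes the gap between the two forms of comparison, with no minimality or countability assumption and in every dimension. We say that $G$ has \emph{enough proper bisections} if it is covered by open bisections whose partial homeomorphisms have closed graph.

\begin{thmx}\label{Thm:A}
Let $G$ be an \'etale groupoid with locally compact Hausdorff unit space and enough proper bisections. Then the following are equivalent:
\begin{enumerate}
\item $G$ has dynamical comparison;
\item $G$ has stable dynamical comparison;
\item $W(G)$ is almost unperforated;
\item $G$ has weak dynamical comparison.
\end{enumerate}
\end{thmx}

Condition (4) asks for comparison only when one set is smaller than the other by a fixed large factor (Definition~\ref{def:comparison}). Ample groupoids and transformation groupoids always have enough proper bisections, so we obtain:

\begin{corx}\label{Cor:B}
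An ample groupoid $G$ has dynamical comparison if and only if its type semigroup $S(G)$ is almost unperforated. An action of a discrete group $\Gamma$ on a locally compact Hausdorff space $X$ has dynamical comparison if and only if $W(X\rtimes\Gamma)$ is almost unperforated.
\end{corx}

In many cases one needs to check much less than (4). We say that $G$ has \emph{null comparison} if comparison holds for compact sets which are null for all relevant invariant measures.

\begin{thmx}\label{Thm:C}
Let $G$ be ample, or minimal with enough proper bisections. If $G$ has null comparison, then it satisfies the conditions of Theorem~\ref{Thm:A}.
\end{thmx}

For minimal ample groupoids this is close to the known fact that weak comparability implies almost unperforation (see \cite[Proposition~2.20]{Mel}). Our last result shows that the hypothesis on bisections cannot be removed from Theorem~\ref{Thm:A}.

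\begin{thmx}\label{Thm:D}
There is a compact metrizable principal \'etale groupoid $G$ which has dynamical comparison, but for which $W(G)$ is not almost unperforated. Its unit space is a closed $3$-manifold and all its orbits have four points.
\end{thmx}

This groupoid is not minimal. We do not know whether minimality can replace the hypothesis on bisections (Question~\ref{Question}).

The proof of Theorem~\ref{Thm:A} starts from a greedy exhaustion. This idea is due to Downarowicz and Zhang \cite[Lemma~6.4]{DZ}. It was used for groupoids in \cite[Proposition~2.10]{ABBL}, and Naryshkin \cite[Lemma~2.3]{Nar} adapted it to closed and open sets in order to derive comparison from its weak forms for minimal actions. In the minimal case one sets aside a small open set in advance to receive what the exhaustion leaves over. In general no such set is available: there may be finite orbits, and a small set need not meet every orbit. We reverse the order. We first place the leftover null set, and then use comparison once more to move one level of the greedy image out of its way.

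The paper is organized as follows. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:comparison} relates the various forms of comparison to the type semigroups. Theorem~\ref{Thm:A}, Corollary~\ref{Cor:B} and Theorem~\ref{Thm:C} are proved in Section~\ref{sec:stable}. The example for Theorem~\ref{Thm:D} is constructed in Section~\ref{sec:example}.

\section{Preliminaries on groupoids and type semigroups}\label{sec:prelim}

Throughout, $G$ is an \'etale groupoid whose unit space $X$ is locally compact and Hausdorff. The groupoid itself need not be Hausdorff. Bisections are open, and a bisection $W$ induces a homeomorphism $\theta_W\colon s(W)\to r(W)$. We call $G$ \emph{ample} if $X$ is totally disconnected, and \emph{minimal} if every orbit is dense. For a partial map $\theta$ we write $\theta(S)$ for $\theta(S\cap\dom\theta)$.

\begin{defi}
A bisection $W$ is \emph{proper} if the graph of $\theta_W$ is closed in $X\times X$. We say that $G$ has \emph{enough proper bisections} if it is the union of its proper bisections.
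\end{defi}

\begin{exam}\label{ex:proper}
A bisection with closed source is proper. This applies to compact open bisections, and to the bisection of $X\rtimes\Gamma$ given by an element of $\Gamma$. Hence ample groupoids and transformation groupoids of discrete groups have enough proper bisections. The property also passes to restrictions to arbitrary open subsets of $X$.
\end{exam}

\subsection{Amplifications}
We encode finite families of subsets of $X$ as subsets of $Y=X\times\{1,2,\dots\}$, and identify $X$ with $X\times\{1\}$. \textbf{Every subset of $Y$ considered below is contained in $X\times\{1,\dots,m\}$ for some $m$.} For $S\subseteq Y$ let $\pr(S)$ be its projection to $X$, let $S_x=\{i: (x,i)\in S\}$, and let $GS\subseteq X$ be the union of the orbits that meet $\pr(S)$. We write $S\oplus S'$ for the union of copies of $S$ and $S'$ placed on disjoint sets of levels, and $pS$ for the sum of $p$ copies of $S$.

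A \emph{$G$-map} is a partial homeomorphism of $Y$ of the form $(x,i)\mapsto(\theta_W(x),j)$, for a bisection $W$ and fixed $i,j$. An \emph{invariant measure} is a Borel measure $\mu$ on $X$, with values in $[0,\infty]$, such that $\mu(\theta_W(E))=\mu(E)$ for every bisection $W$ and Borel set $E\subseteq s(W)$. We extend it to $Y$ by summing over the levels. The counting measure of an orbit is invariant, and so is the restriction of an invariant measure to an invariant Borel set.

\subsection{Matchings and type semigroups}
\begin{defi}
A \emph{matching} of a compact set $K\subseteq Y$ into $S\subseteq Y$ consists of compact \emph{pieces} $P_1,\dots,P_k$ with union $K$, and $G$-maps $\theta_i$ with $P_i\subseteq\dom\theta_i$, such that the sets $\theta_i(P_i)$ are pairwise disjoint subsets of $S$. Their union is the \emph{image} of the matching. For $S',S\subseteq Y$ we write $S'\precsim S$ if every compact subset of $S'$ has a matching into $S$.
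\end{defi}

The pieces may overlap or be empty. The following facts are immediate from the definition and local compactness. Here $K,K_1,K_2$ are compact and $V$ is open.
\begin{enumerate}[(M1)]
\item The relation $\precsim$ is a preorder compatible with $\oplus$. If $K_1\precsim S_1$ and $K_2\precsim S_2$ with $S_1\cap S_2=\emptyset$, then $K_1\cup K_2\precsim S_1\cup S_2$.
\item A matching of $K$ restricts to every compact subset of $K$. If it has $k$ pieces, its image $A$ is compact, $GA=GK$, and $\mu(K)\le\mu(A)\le k\mu(K)$ for every invariant measure $\mu$.
\item The pieces of a matching of $K$ into $V$ can be enlarged to compact neighbourhoods whose images are still pairwise disjoint subsets of $V$. In particular, $K^+\precsim V$ for some compact neighbourhood $K^+$ of $K$.
\item If $GK\subseteq GV$, then $K\precsim pV$ for some $p$. So an invariant measure that is finite, or zero, on $V$ is finite, respectively zero, on $K$.
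\end{enumerate}
By (M3), for open targets $\precsim$ is the usual subequivalence defined with open pieces, as in \cite{Kerr,Ma}.

The \emph{type semigroup} $W(G)$ consists of the classes $[U]$ of open subsets of $Y$ modulo mutual subequivalence, with addition $\oplus$ and order $\precsim$. If $G$ is ample, the type semigroup $S(G)$ of \cite{BL,RS} consists of the equidecomposability classes of compact open subsets of $Y$, with the algebraic preorder. A matching between compact open sets can be chosen with disjoint compact open pieces, so $[A]\le[B]$ holds in $S(G)$ exactly when $A\precsim B$. A preordered monoid is \emph{almost unperforated} if $(n+1)a\le nb$ for some $n\ge1$ implies $a\le b$.

\section{Dynamical comparison}\label{sec:comparison}

\begin{defi}\label{def:comparison}
Let $K\subseteq Y$ be compact and $V\subseteq Y$ open, with $GK\subseteq GV$. We write $K\lhd V$ if $\mu(K)<\mu(V)$ for every invariant measure with $0<\mu(V)<\infty$. We call $K$ \emph{$V$-null} if $\mu(K)=0$ for every invariant measure with $\mu(V)<\infty$. Both notions include the requirement $GK\subseteq GV$. We say that $G$ has
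\begin{enumerate}
\item \emph{stable dynamical comparison} if $K\lhd V$ implies $K\precsim V$;
\item \emph{dynamical comparison} if this holds for $K,V\subseteq X$;
\item \emph{weak dynamical comparison} if there is $p\ge1$ such that $pK\lhd V$ implies $K\precsim V$ for $K,V\subseteq X$;
\item \emph{null comparison} if $K\precsim V$ whenever $K,V\subseteq X$ and $K$ is $V$-null.
\end{enumerate}
\end{defi}

Each of these properties implies the next. The remaining statements of this section are essentially known (compare \cite{ABBL,Ma,KMP}), and we include proofs since we make no countability assumption. We use \cite[Proposition~2.1]{OPR}: if $a,b$ belong to a positively ordered abelian monoid, $a\le pb$ for some $p$, and $f(a)<1$ for every additive order-preserving map $f$ to $[0,\infty]$ with $f(b)=1$, then $(q+1)a\le qb$ for some $q\geq1$. Such maps $f$ are called states.

\begin{lem}\label{lem:tarski}
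For compact $K\subseteq Y$ and open $V\subseteq Y$ the following are equivalent:
\begin{enumerate}
\item $K\lhd V$;
\item $(q+1)K\precsim qV$ for some $q\ge1$;
\item $(q+1)K^+\precsim qV^-$ for some $q\ge1$, some compact neighbourhood $K^+$ of $K$, and some open set $V^-$ whose closure is a compact subset of $V$.
\end{enumerate}
If $G$ is ample, $K^+$ and $V^-$ can be chosen compact and open.
\end{lem}
\begin{proof}
By (M2) and (M3), we have (3)$\Leftrightarrow$(2)$\Rightarrow$(1), and the last assertion follows.

Suppose that (1) holds and (2) fails. Let $O$ range over the relatively compact open neighbourhoods of $K$ with $G\overline O\subseteq GV$. By (M4) and the result just quoted, there is a state $f_O$ on $W(G)$ with $f_O([V])=1\le f_O([O])$. Let $f$ be a pointwise cluster point of the $f_O$ as $O$ decreases. Then $f$ is a state, $f([V])=1$, and $f([O])\ge1$ for every open neighbourhood $O$ of $K$. For compact $L\subseteq GV$ put
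\[
\lambda(L)=\inf\{f([U]): L\subseteq U\subseteq X,\ U\text{ open}\}.
\]
This is finite by (M4). It is monotone, subadditive, additive on disjoint sets, and invariant under $G$-maps. Moreover, $\lambda(L)$ is the infimum of $\lambda$ over the compact neighbourhoods of $L$. Thus $\lambda$ is a regular content, so it extends to a Radon measure $\mu$ on $GV$ \cite[\S\S53--54]{Hal}. By regularity $\mu$ is invariant, and we extend it by zero to $X$. Working level by level gives $\mu(V)\le1\le\mu(K)$. By (M4) we also have $\mu(V)>0$, which contradicts (1).
\end{proof}

In particular, if $K\lhd V$ then $K\lhd V^-$, so we may always assume that $V$ is relatively compact. If $C$ is $V$-null, then $pC\lhd V$ for all $p$. Hence for every $p$ there is a compact neighbourhood $C^+$ of $C$ such that
\begin{equation}\label{eq:null}
p\,\mu(C^+)\le\mu(V)\quad\text{for every invariant measure }\mu.
\end{equation}

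\begin{rem}\label{rem:definitions}
By Lemma~\ref{lem:tarski}, dynamical comparison means that $(n+1)U\precsim nV$ implies $U\precsim V$ for open $U,V\subseteq X$. For actions of countably infinite groups on compact metrizable spaces, this is Ma's generalized dynamical comparison, and in the minimal case it is Kerr's comparison \cite[Theorems~B and~C]{Ma}. For ample groupoids, the lemma shows that it is enough to test compact open sets, and that the choice of the class of invariant Borel measures (regular or not) does not matter. So (1) and (2) of Definition~\ref{def:comparison} agree with \cite[Definition~2.1]{ABBL}.
\end{rem}

\begin{prop}\label{prop:stable}
An \'etale groupoid $G$ has stable dynamical comparison if and only if $W(G)$ is almost unperforated. If $G$ is ample, this holds if and only if $S(G)$ is almost unperforated.
\end{prop}
\begin{proof}
If $(n+1)U\precsim nV$ for open sets $U,V$, then $K\lhd V$ for every compact $K\subseteq U$. So stable comparison gives $U\precsim V$. Conversely, let $K\lhd V$, and take $K^+$ and $V^-$ as in Lemma~\ref{lem:tarski}, compact and open in the ample case. Almost unperforation of either semigroup gives $K\subseteq\inter K^+\precsim V^-\subseteq V$.
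\end{proof}

\section{From comparison to stable comparison}\label{sec:stable}

\subsection{Exhaustion}
Let $K\subseteq Y$ be compact, let $V\subseteq Y$ be open, and let $\theta_1,\theta_2,\dots$ be $G$-maps with closed graphs. The associated \emph{exhaustion} is defined by $K_0=K$, $V_0=V$ and
\[
K_i=K_{i-1}\setminus\theta_i^{-1}(V_{i-1}),\qquad V_i=V_{i-1}\setminus\theta_i(K_{i-1}).
\]
Each $K_i$ is compact. A map with closed graph sends compact sets to closed sets, so each $V_i$ is open. By construction,
\begin{equation}\label{eq:exhaustion}
\theta_i\colon K_{i-1}\setminus K_i\to V_{i-1}\setminus V_i\ \text{ is a bijection,}\qquad\theta_i(K_i)\cap V_i=\emptyset.
\end{equation}

\begin{lem}\label{lem:greedy}
Let $N\supseteq K_n$ be open and let $E\subseteq V_n$ be compact. Then $K\setminus N$ has a matching into $V\setminus E$ with $n$ pieces. In particular, $K_n\precsim V_n$ implies $K\precsim V$.
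\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Applied to $(K_1,V_1)$, the induction hypothesis gives a matching of $K_1\setminus N$ into the open set $V_1\setminus E$ with $n-1$ pieces. Enlarge these to compact neighbourhoods $Q_2,\dots,Q_n$ as in (M3). The set $P_1=K\setminus(N\cup\bigcup_i\inter Q_i)$ is a compact subset of $K\setminus K_1$. So $\theta_1$ maps it into $V\setminus V_1$, away from $E$ and from the images of the $Q_i$. Together with the pieces $Q_i\cap(K\setminus N)$, this is the required matching.

If $K_n\precsim V_n$, choose a matching of a compact neighbourhood $K_n^+$ into $V_n$. Let $E$ be its image, put $N=\inter K_n^+$, and apply (M1).
\end{proof}

\begin{lem}\label{lem:levels}
Let $K\subseteq Y$ be compact and $V\subseteq Y$ open. If $|K_x|\le|V_x|$ for all $x\in X$, then $K\precsim V$.
\end{lem}
\begin{proof}
Form the exhaustion along the finitely many maps $(x,i)\mapsto(x,j)$ between the levels involved. By \eqref{eq:exhaustion}, each step preserves $|V_x|-|K_x|$, and at the end the two sets have disjoint projections. Thus the last compact set is empty, and Lemma~\ref{lem:greedy} applies.
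\end{proof}

\textbf{For the rest of this section, $G$ has enough proper bisections.}

\begin{lem}\label{lem:remainder}
Let $K\lhd V$ with $V$ relatively compact. Then there is an exhaustion for which $C=\bigcap_iK_i$ satisfies $\mu(C)=0$ for every invariant measure with $\mu(K)<\infty$.
\end{lem}
\begin{proof}
Put $L=K\cup\overline V$. By a \emph{compact graph} we mean a compact subset of the graph of a $G$-map. Inverses and composites of compact graphs are compact graphs. By the hypothesis on $G$, every compact graph is covered by finitely many closed graphs of $G$-maps, and each of these meets $L\times L$ in a compact graph.

Fix a matching of $(q+1)K$ into $qV$. Forgetting which copy of $K$ or $V$ is involved, it gives finitely many compact graphs in $K\times V$. Start with these and the diagonal of $L$, and repeat the operations above countably often. We obtain a sequence $(\theta_i)$ of $G$-maps with closed graphs such that
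\[
R=(L\times L)\cap\bigcup_i\operatorname{graph}\theta_i
\]
is an equivalence relation on $L$ containing the compact graphs of the matching. Form the exhaustion along $(\theta_i)$.

The $R$-saturation $S=L\cap\bigcup_i\theta_i(C)$ of $C$ is a Borel set. Since the fixed matching respects $S$, we have
\[
(q+1)\,\mu(K\cap S)\le q\,\mu(V\cap S)
\]
for every invariant measure. By \eqref{eq:exhaustion}, $S$ is disjoint from $\bigcap_iV_i$, and $\theta_i$ maps $(K_{i-1}\setminus K_i)\cap S$ onto $(V_{i-1}\setminus V_i)\cap S$. Hence $\mu(V\cap S)\le\mu(K\cap S)$. If $\mu(K)<\infty$, the two inequalities force $\mu(K\cap S)=0$. As $C\subseteq K\cap S$, we are done.
\end{proof}

Since the pieces of a matching overlap, its image may be much larger in measure than its source. The next result shows that a definite amount of room is nevertheless left over. The point is that $\kappa$ does not depend on $N$.

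\begin{prop}\label{prop:partial}
Let $K\lhd V$ with $V$ relatively compact. There are a compact set $C\subseteq K$, an open set $O\supseteq K$ and a constant $\kappa>0$ with the following properties.
\begin{enumerate}
\item $\mu(C)=0$ for every invariant measure with $\mu(K)<\infty$. In particular, $C$ is $U$-null for every open set $U$ with $GK\subseteq GU$.
\item For every open $N\supseteq C$ there is a matching of $K\setminus N$ into $V$ whose image $A$ satisfies
\[
\mu(O)\le\kappa\,\mu(V\setminus A),\qquad \mu(V)>0\ \Longrightarrow\ \mu(V\setminus A)>0
\]
for every invariant measure with $\mu(K)<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
Take the exhaustion and the set $C$ from Lemma~\ref{lem:remainder}. With (M4), this gives (1). Choose $q$ and a compact neighbourhood $K^+$ of $K$ with $(q+1)K^+\precsim qV$, and put $O=\inter K^+$ and $\kappa=3q$.

Given $N$, choose $n\ge1$ with $K_n\subseteq N$. If $\mu(V)<\infty$, then \eqref{eq:exhaustion} gives
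\[
\mu(V_n)\ge\mu(V)-\mu(K^+)\ge\mu(K^+)/q.
\]
It follows that $2nK^+\lhd(2nq)V_n\oplus V$. By Lemma~\ref{lem:tarski} there is a compact set $E\subseteq V_n$ such that, for every invariant measure,
\begin{equation}\label{eq:E}
2n\,\mu(K^+)\le2nq\,\mu(E)+\mu(V).
\end{equation}
Lemma~\ref{lem:greedy} provides a matching of $K\setminus N$ with $n$ pieces and image $A\subseteq V\setminus E$. By (M2),
\begin{equation}\label{eq:A}
\mu(V)\le\mu(V\setminus A)+n\,\mu(K).
\end{equation}
Let $\mu(K)<\infty$. We may assume $\mu(V\setminus A)<\infty$, so that $\mu(V)$ and $\mu(K^+)$ are finite. Combining \eqref{eq:E} and \eqref{eq:A} with $E\subseteq V\setminus A$, we get $n\mu(K^+)\le(2nq+1)\mu(V\setminus A)$. Hence $\mu(K^+)\le3q\,\mu(V\setminus A)$. Now \eqref{eq:A} gives $\mu(V)\le(1+3nq)\,\mu(V\setminus A)$, which is the last assertion.
\end{proof}

The set $V\setminus A$ may miss some orbits. We repair this by undoing a small part of the matching.

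\begin{lem}\label{lem:reduction}
Let $K\lhd V$ and $p\ge1$. Then there are compact sets $K',K''$ and $A'\subseteq V$ such that $K=K'\cup K''$, $K'\precsim A'$ and $pK''\lhd V\setminus A'$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:tarski} we may assume that $V$ is relatively compact. Take $C,O,\kappa$ from Proposition~\ref{prop:partial} and fix an integer $t>2p\kappa$. By \eqref{eq:null}, there is a compact neighbourhood $C^+$ of $C$ with $t\mu(C^+)\le\mu(O)$ for all invariant $\mu$. Let $A$ be the image obtained for $N=\inter C^+$.

The set $F=X\setminus G(V\setminus A)$ is closed and invariant. We claim that the compact set $C_1=K\cap\pr^{-1}(F)$ is $O$-null. Indeed, if $\mu(O)<\infty$, then the restriction $\nu$ of $\mu$ to $F$ satisfies $\nu(K)<\infty$ and $\nu(V\setminus A)=0$. Thus $\mu(C_1)\le\nu(O)=0$. Choose a compact neighbourhood $C_1^+$ with $t\mu(C_1^+)\le\mu(O)$ for all invariant $\mu$, and put
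\[
K'=K\setminus(N\cup\inter C_1^+),\qquad K''=K\cap(C^+\cup C_1^+).
\]
Let $A'\subseteq A$ be the image of the matching restricted to $K'$. Then $GA'=GK'\subseteq G(V\setminus A)$, so $G(V\setminus A')=GV$. If $0<\mu(V\setminus A')<\infty$, then $\mu(K)<\infty$ by (M4), and
\[
p\,\mu(K'')\le\frac{2p\kappa}{t}\,\mu(V\setminus A)<\mu(V\setminus A').\qedhere
\]
\end{proof}

\subsection{Null sets}
We next show that null comparison passes to amplifications. The argument is reminiscent of the characterization of purely infinite $\mathrm C^*$-algebras by Kirchberg and R\o rdam \cite{KR}.

\begin{lem}\label{lem:nullsets}
Suppose that $G$ has null comparison. Let $B\subseteq X$ be open and let $C\subseteq Y$ be compact and $B$-null. Then $C$ has a matching into $B$ whose image $D$ satisfies $G(B\setminus D)=GB$.
\end{lem}
\begin{proof}
Every orbit in $GC$ meets $B$ in infinitely many points, since otherwise its counting measure would be finite on $B$ and non-zero on $C$. We can therefore write $C=P_1\cup\dots\cup P_k$ with $P_i$ compact, and find $G$-maps $\theta_i,\theta_i'$ defined on $P_i$ such that $\theta_i(P_i)$ and $\theta_i'(P_i)$ are disjoint subsets of $B$. The open set $B_i=B\setminus\theta_i(P_i)$ then satisfies $GB_i=GB$ and $\mu(B)\le2\mu(B_i)$ for all invariant $\mu$. So every $B$-null set is $B_i$-null.

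Suppose that $P_1\cup\dots\cup P_{i-1}$ has a matching into $B$. By (M2), its image is a $B$-null compact subset of $X$. Null comparison moves this image into $B_i$, which leaves $\theta_i(P_i)$ free for $P_i$. Thus $P_1\cup\dots\cup P_i\precsim B$, and by induction $C\precsim B$.

Apply this to $C\oplus C$. The images $D,D'\subseteq B$ of the two copies of $C$ are disjoint and satisfy $GD=GC=GD'$. Hence $G(B\setminus D)=GB$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
We have (2)$\Leftrightarrow$(3) by Proposition~\ref{prop:stable}, and (2)$\Rightarrow$(1)$\Rightarrow$(4) is clear.

(4)$\Rightarrow$(1). Let $p$ be the constant of weak comparison, and let $K\lhd V$ with $K,V\subseteq X$. In the notation of Lemma~\ref{lem:reduction}, we have $K'\precsim A'$ and $K''\precsim V\setminus A'$. So $K\precsim V$ by (M1).

(1)$\Rightarrow$(2). Let $K\lhd V$, where $V\subseteq X\times\{1,\dots,m\}$ is relatively compact. Put $B=\pr(V)$ and take $C,O,\kappa$ from Proposition~\ref{prop:partial}.

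\emph{Step 1: placing the null set.} The set $C$ is both $B$-null and $O$-null. Let $D\subseteq B$ be the image given by Lemma~\ref{lem:nullsets}. It is $O$-null by (M2). Fix an integer $p>m\kappa$. There is a compact neighbourhood $D^+\subseteq B$ of $D$ such that
\[
G(B\setminus D^+)=GB,\qquad p\,\mu(D^+)\le\mu(O)\quad\text{for all invariant }\mu.
\]
Indeed, the second condition holds for all small $D^+$ by \eqref{eq:null}. For the first, use compactness of $D\subseteq G(B\setminus D)$ to find an open set $U$ with $\overline U\subseteq B\setminus D$ and $D\subseteq GU$, and take $D^+\subseteq GU\setminus\overline U$. By (M3), some compact neighbourhood $C^+$ of $C$ satisfies $C^+\precsim D^+$.

\emph{Step 2: moving the greedy image.} Let $A\subseteq V$ be the image given by Proposition~\ref{prop:partial} for $N=\inter C^+$. Consider the set over which $A$ fills $V$ completely,
\[
T=B\setminus\pr(V\setminus A)=\pr(A)\setminus\pr(V\setminus A).
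\]
It is a compact subset of $X$, and we claim that $T\lhd B\setminus D^+$. Certainly $GT\subseteq G(B\setminus D^+)$. Let $\mu$ be invariant with $0<\mu(B\setminus D^+)<\infty$. Then $\mu(D^+)<\infty$ by (M4), so $0<\mu(V)<\infty$ and $\mu(K)<\infty$. Proposition~\ref{prop:partial} now gives
\[
\mu(D^+)\le\frac\kappa p\,\mu(V\setminus A)<\frac1m\,\mu(V\setminus A)\le\mu(B\setminus T).
\]
Hence $\mu(T)<\mu(B\setminus D^+)$, as claimed. By dynamical comparison and (M3), a compact neighbourhood $T^+\subseteq X$ of $T$ satisfies $T^+\precsim B\setminus D^+$. Together with Step~1, this gives $T^+\oplus C^+\precsim B$.

\emph{Step 3: assembling the matchings.} The set $V'=\{(x,l)\in Y:|V_x|>l\}$ is open, and $|V'_x|=|V_x|-1$ for $x\in B$. For $x\notin T$ we have $|A_x|\le|V'_x|$. Thus Lemma~\ref{lem:levels} gives both $A\precsim V'\oplus\inter T^+$ and $V'\oplus B\precsim V$. Since $K\subseteq(K\setminus N)\cup C^+$, we conclude that
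\[
K\precsim A\oplus C^+\precsim V'\oplus T^+\oplus C^+\precsim V'\oplus B\precsim V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:B}]
Combine Theorem~\ref{Thm:A} with Example~\ref{ex:proper} and Proposition~\ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
Let $\emptyset\ne K\lhd V$ with $V\subseteq X\times\{1,\dots,m\}$. By Lemma~\ref{lem:reduction} and (M1), it is enough to show $K\precsim V$ under the stronger assumption $2mK\lhd V$. Then $B=\pr(V)$ satisfies $B\precsim V$ and $2K\lhd B$. Testing against counting measures shows that each orbit in $GK$ meets $B$ in more than two points.

We claim that there is a compact set $Q\subseteq B$ with
\[
Q\precsim B\setminus Q,\qquad GK\subseteq G(\inter Q).
\]
If $G$ is minimal, a small compact neighbourhood of a point of $B\cap GK$ will do. If $G$ is ample, choose compact open sets $P_1,\dots,P_k\subseteq B$ with $GK\subseteq\bigcup_iGP_i$, and $G$-maps $\theta_i$ defined on $P_i$ with $\theta_i(P_i)\subseteq B\setminus P_i$. Define inductively the compact open sets
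\[
Q_i=\Big\{x\in P_i: x,\theta_i(x)\notin\bigcup_{j<i}\big(Q_j\cup\theta_j(Q_j)\big)\Big\}.
\]
The $2k$ sets $Q_i$ and $\theta_i(Q_i)$ are pairwise disjoint, and their union contains $x$ or $\theta_i(x)$ for each $x\in P_i$. So $Q=\bigcup_iQ_i$ proves the claim.

It follows that $G(B\setminus Q)=GB$ and $\mu(B)\le2\mu(B\setminus Q)$ for all invariant $\mu$. Hence $K\lhd B\setminus Q$. Apply Proposition~\ref{prop:partial} to $K$ and a suitable relatively compact open subset of $B\setminus Q$. The resulting set $C$ is $(\inter Q)$-null. By Lemma~\ref{lem:nullsets} and (M3), a compact neighbourhood $C^+$ of $C$ satisfies $C^+\precsim Q$. Since $K\setminus\inter C^+\precsim B\setminus Q$, we obtain $K\precsim B\precsim V$.
\end{proof}

\section{Comparison without stable comparison}\label{sec:example}

Let $Z$ be the manifold of triples $z=(\ell_1,\ell_2,\ell_3)$ of mutually orthogonal lines in $\R^3$. We also write $\ell_j$ for the tautological line bundles on $Z$. The cross product gives $\ell_1\otimes\ell_2\cong\ell_3$. For $j=1,2$ consider the double cover
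\[
X_j=\{(z,v): z\in Z,\ v\in\ell_j,\ |v|=1\}
\]
of $Z$. It is the quotient of $\mathrm{SO}(3)$ by a subgroup of order two, and hence the quotient of $S^3$ by a cyclic subgroup of order four. So $X_j$ is a closed orientable $3$-manifold with $H_1(X_j;\Z)=\Z/4$.

Put $X=X_1\sqcup X_2$, let $\rho\colon X\to Z$ be the projection, and let $\sigma(z,v)=(z,-v)$. Our groupoid is the equivalence relation
\[
G=\{(x,y)\in X\times X:\rho(x)=\rho(y)\},
\]
with the subspace topology. It is compact, metrizable, principal and \'etale, and its orbits have four points. Its bisections are the graphs of the homeomorphisms over $Z$ between open subsets of $X$.

\begin{lem}\label{lem:section}
Let $\{i,j\}=\{1,2\}$ and let $K\subseteq X_i$ be compact with $K\cap\sigma(K)=\emptyset$. Then $K\precsim X_j\cap\rho^{-1}(\rho(K))$.
\end{lem}
\begin{proof}
Choose an open neighbourhood $U\subseteq X_i$ of $K$ with $U\cap\sigma(U)=\emptyset$. Let $b\in H^1(X_i;\Z/2)$ be the class of the pullback of the double cover $X_j\to Z$. We first show that $b|_U$ is the reduction of an integral class.

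If $H_1(U;\Z)\to H_1(X_i;\Z)=\Z/4$ is not onto, then its image lies in the subgroup of order two, and $b|_U=0$. If it is onto, then so is $H_1(\sigma(U);\Z)\to H_1(X_i;\Z)$. By Poincar\'e duality, every class in $H^2(X_i;\Z)$ then comes from $H^2_c(\sigma(U);\Z)$, and therefore vanishes on $U$. In particular, the integral Bockstein of $b|_U$ is zero, as required.

Consequently, the double cover with class $b|_U$ is pulled back from the squaring map of the circle. Since $\rho$ is injective on $U$, we get a continuous map
\[
h\colon X_j\cap\rho^{-1}(\rho(U))\to S^1\quad\text{with}\quad h\circ\sigma=-h.
\]
Let $I_1,I_2,I_3$ be the closed arcs of length $\pi/3$ centred at the cube roots of unity. They are pairwise disjoint, and together with their antipodes they cover $S^1$. So the compact sets $Q_k=h^{-1}(I_k)\cap\rho^{-1}(\rho(K))$ are pairwise disjoint, and their projections cover $\rho(K)$. If $J_k\supseteq I_k$ is a slightly larger open arc, then $\rho$ is injective on $h^{-1}(J_k)$. Thus $(\rho|_{h^{-1}(J_k)})^{-1}\circ\rho|_U$ is a $G$-map, and it carries $K\cap\rho^{-1}(\rho(Q_k))$ onto $Q_k$. These three maps form the required matching.
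\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:D}]
We first check dynamical comparison. Let $K\lhd V$ with $K,V\subseteq X$. Testing against counting measures shows that $V$ has more points than $K$ over every point of $\rho(K)$. Form the exhaustion along $\theta_1=\mathrm{id}$ and $\theta_2=\sigma$, which have closed graphs. By \eqref{eq:exhaustion}, $V_2$ has more points than $K_2$ over every point of $\rho(K_2)$, and $V_2$ is disjoint from $K_2\cup\sigma(K_2)$.

Let $x\in K_2\cap X_i$ and $\{i,j\}=\{1,2\}$. Over $\rho(x)$, the set $V_2$ has at least two points and misses $x$ and $\sigma(x)$. So it consists there of the two points of $X_j$, and $x$ is the only point of $K_2$ over $\rho(x)$. Lemma~\ref{lem:section} therefore gives $K_2\cap X_i\precsim V_2\cap X_j$. Hence $K_2\precsim V_2$, and $K\precsim V$ by Lemma~\ref{lem:greedy}.

Next we show that stable comparison fails, which suffices by Proposition~\ref{prop:stable}. Partitioning $Z$ into finitely many Borel sets inside trivializing charts shows that $\mu(X_1)=\mu(X_2)$ for every invariant measure. Thus $X_1\lhd2X_2$. Suppose that $X_1\precsim2X_2$. By (M3), there are a finite open cover $(U_a)$ of $X_1$ and $G$-maps $\theta_a\colon U_a\to2X_2$ with pairwise disjoint images. Let $(\varphi_a)$ be a partition of unity subordinate to $(U_a)$.

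Let $\xi$ be the real vector bundle on $Z$ whose fibre at $z$ has as a basis the four points of $2X_2$ over $z$. For $x\in X_1$ put
\[
f(x)=\sum_a\varphi_a(x)\,\delta_{\theta_a(x)}\in\xi_{\rho(x)},\qquad g(x)=f(x)-f(\sigma(x)).
\]
The $\theta_a$ are injective and have disjoint images, so $f(x)$ and $f(\sigma(x))$ are probability vectors with disjoint supports. Hence $g$ is continuous and nowhere zero, satisfies $g\circ\sigma=-g$, and takes values in the subbundle $\xi_0$ of vectors with coordinate sum zero. We have $\xi\cong(\R\oplus\ell_2)^{\oplus2}$ and $\xi_0\cong\R\oplus\ell_2\oplus\ell_2$. Therefore $z\mapsto v\otimes g(z,v)$ is a well-defined nowhere vanishing section of
\[
\ell_1\otimes\xi_0\cong\ell_1\oplus\ell_3\oplus\ell_3.
\]
The top Stiefel--Whitney class $w_1(\ell_1)\,w_1(\ell_3)^2$ of this bundle must then vanish.

However, $z\mapsto\ell_3$ is a fibre bundle $Z\to\R P^2$ with fibre $\R P^1$. The class $w_1(\ell_3)^2$ is pulled back from the generator of $H^2(\R P^2;\Z/2)$, and $w_1(\ell_1)$ restricts to the generator of $H^1(\R P^1;\Z/2)$ on each fibre. By the Leray--Hirsch theorem their product is non-zero. This contradiction shows that $X_1\not\precsim2X_2$.
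\end{proof}

Theorems~\ref{Thm:A} and~\ref{Thm:D} leave the following case open.

\begin{question}\label{Question}
Does dynamical comparison imply stable dynamical comparison for minimal \'etale groupoids without enough proper bisections?
\end{question}

\end{document}
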